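\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\EE}{\mbox{\bf E}}
\newcommand{\PP}{\mbox{\bf P}}
\newcommand{\QQ}{\mbox{\bf Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{{\cal F}}
\newcommand{\D}{{\cal D}}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}

\def\eps{\varepsilon}
\def\til{\widetilde}
\def\sem{\setminus}
\def\lin{\overline}
\def\vphi{\varphi}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hcap}{hcap}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Duality of Chordal SLE without Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\in(4,8)$, Zhan identified the boundary of a standard chordal SLE$(\kappa)$ hull, at the time when it swallows a given real point, as a mixture of SLE$(16/\kappa;\vec\rho)$ traces. We give a short proof of this theorem in which the two traces are never coupled. We stop both traces on a test set and integrate their commutation martingale in the two possible orders. This shows that they hit the test set with the same probability. The convergence of the dual trace to an end point, which is an input of the original proof, is then deduced as a consequence.
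\end{abstract}

\section{Introduction}
In this paper we give a short proof of the main theorem of Zhan's paper \cite{duality2}. That theorem is a precise form of Duplantier's conjecture that, for $\kappa>4$, the boundary of a hull of Schramm's SLE$(\kappa)$ (\cite{S-SLE}) looks like an SLE$(16/\kappa)$ trace. By a crosscut we mean a simple curve in the upper half-plane $\HH$ whose ends converge to two distinct real points.

\begin{Theorem}[Zhan] \label{main}
Fix $\kappa\in(4,8)$ and $x\in\R\sem\{0\}$, and put $\kappa'=16/\kappa$. Consider a standard chordal SLE$(\kappa)$ with hulls $K(t)$ and trace $\gamma$, and set $T_x=\inf\{t:x\in\lin{K(t)}\}$. Write $\lambda$ for the law of $\gamma(T_x)$ and $\bar\mu$ for the law of $\pa K(T_x)\cap\HH$. Write $\bar\nu_y$ for the law of the image in $\HH$ of a chordal
$$\mbox{SLE}\Big(\kappa';-\frac{\kappa'}2,\ \frac32\kappa'-4,\ 2-\frac{\kappa'}2,\ \kappa'-4\Big)$$
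trace started from $(y;0,y^+,y^-,x)$, with $y^+$ and $y^-$ interchanged if $x<0$. Then
$$\bar\mu=\int\bar\nu_y\,d\lambda(y).$$
Moreover, $\pa K(T_x)\cap\HH$ is a.s.\ a crosscut whose end points $y,z$ satisfy $y/x>1$ and $z/x<0$.
\end{Theorem}

We first recall how this is proved in \cite{duality2}. Let $\gamma_1$ be $\gamma$ conditioned on $\gamma(T_x)=y$, and let $\gamma_2$ be the SLE$(\kappa';\vec\rho)$ trace of the theorem. The two traces commute locally: while they are apart, there is a two-parameter local martingale $M(s,t)$ that turns either one into a trace of the same kind in the complement of the other. The original proof then has two long parts. One extends local commutation to a global coupling (\cite{reversibility}, \cite{duality}), by gluing local couplings together and taking a subsequential limit. The other shows that SLE$(\kappa';\vec\rho)$ traces with several force points converge, and locates their limits. With both in hand, one sees that $\gamma_2$ is the boundary of $\gamma_1$ in the coupling.

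Our observation is that both parts can be omitted. Let $A$ be a connected set containing a neighborhood of $\infty$. Take $\gamma_1$ and $\gamma_2$ \emph{independent}, stop them at the times $\sigma_1,\sigma_2$ when they reach $A$, and consider the number
$$\EE\big[M(\sigma_1,\sigma_2);\ \mbox{both traces reach $A$, and the stopped traces are disjoint}\big].$$
Suppose that $\gamma_1$ has reached $A$. The integral over $\gamma_2$ is the probability that $\gamma_2$, grown in the complement of $\gamma_1$, reaches $A$ too. This probability is $1$, because $A$ lies across its way. So our number is the probability that $\gamma_1$ reaches $A$. Integrating in the other order, we find that it is also the probability that $\gamma_2$ reaches $A$. Apart from a slight thickening of $A$, this proves that the two traces cut off hulls with the same law.

Section \ref{Prelim} states the classical results that we use. In Section \ref{Integration} we condition on $\gamma(T_x)$. Section \ref{Geometric} contains the only estimate in the paper, which is one application of It\^o's formula. In Section \ref{Commutation} we derive $M$, and in Section \ref{Duality} we prove Theorem \ref{main}. No result of \cite{reversibility}, \cite{duality} or \cite{duality2} is assumed.

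Several ingredients are not new. Lemma \ref{condition} is Corollary 3.2 of \cite{duality2}. Local commutation is due to Dub\'edat \cite{commutation}, and versions of $M$ appear in \cite{duality} and \cite{Dubedat}; we derive it by successive weightings, as in \cite{Dubedat} and \cite{LY}. That each trace must get past the tip of the other is also the geometric mechanism in \cite{duality} and \cite{Dubedat}. Identifying a hull by its avoidance probabilities is the method of \cite{LSW}. What appears to be new is the passage from local commutation to equality in law by a single use of Tonelli's theorem (Lemma \ref{hitting}).

Other approaches need more at this step. Dub\'edat \cite{Dubedat} constructs a maximal coupling as a limit of discretized ones. Miller and Sheffield \cite{IG} couple both traces with a Gaussian free field and develop the theory of its flow lines. For the related problem of reversibility, Lawler and Yearwood \cite{LY} interpolate between the two laws and estimate the error at each step. A further route to reversibility and duality goes through the uniqueness of generalized conformal restriction measures (\cite{BJ}, \cite{CG}, \cite{Cai}, \cite{Xie}). Among these works, Xie's \cite{Xie} is the closest to ours in technique. It applies Tonelli's theorem to a random hull and an independent SLE arc, weighted by a Brownian loop term, and then recovers the law of the hull by a moment argument. Here the test curve is the dual trace itself and the inner integral equals $1$, so nothing remains to be inverted.

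\section{Preliminary} \label{Prelim}
A hull is a bounded, relatively closed set $H\subset\HH$ with $\HH\sem H$ simply connected. We write $\vphi_H$ for the conformal map from $\HH\sem H$ onto $\HH$ with $\vphi_H(z)=z+\hcap(H)/z+O(z^{-2})$ at $\infty$. It extends by reflection across $\R\sem\lin H$. A continuous real function $\xi$ drives Loewner hulls $K(t)$ and maps $\vphi_t=\vphi_{K(t)}$ through
$$\pa_t\vphi_t(z)=\frac{2}{\vphi_t(z)-\xi(t)},\qquad \vphi_0(z)=z.$$
The trace is $\gamma(t)=\lim_{z\to\xi(t)}\vphi_t^{-1}(z)$. We use the following elementary facts (see \cite{Lawler}, Sections 3.4 and 4.1).
\begin{itemize}
\item[(H1)] If $H$ lies in a disc of radius $R$ centered on $\R$, then $\hcap(H)\le R^2$ and $|\vphi_H(z)-z|\le 3R$. So if the hulls $K(t)$, $t<T$, stay bounded, then $T<\infty$ and $\xi$ is bounded.
\item[(H2)] If $H_1\subset H_2$ and $v\in\R\sem\lin{H_2}$, then $\vphi_{H_1}'(v)\ge\vphi_{H_2}'(v)>0$.
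\item[(H3)] If $\gamma(t)\notin\lin{K(r)}$ for all $r<t$, then $\vphi_t(z)\to\xi(t)$ as $z\to\gamma(t)$.
\end{itemize}
For (H3), note that $\vphi_r$ is continuous at $\gamma(t)$ and sends it into the closure of the hull $\vphi_r(K(t)\sem K(r))$. This hull shrinks to $\xi(t)$ as $r\uparrow t$, and (H1) applies to it.

Let $B$ be a Brownian motion. Chordal SLE$(\kappa;\rho_1,\dots,\rho_N)$ started from $(w;v_1,\dots,v_N)$ is driven by the maximal solution of
\begin{equation} \label{SDE}
d\xi=\sqrt\kappa\,dB+\sum_{i}\frac{\rho_i\,dt}{\xi-V_i},\qquad dV_i=\frac{2\,dt}{V_i-\xi},\qquad \xi(0)=w,\quad V_i(0)=v_i.
\end{equation}
If its lifetime $T$ is finite, then $\liminf_{t\to T}\min_i|V_i(t)-\xi(t)|=0$. As in Theorem \ref{main}, a force point with $\rho_i\ge\kappa/2-2$ may be degenerate, $v_i=w^\pm$. This means that $V_i(0)=w$, while $\pm(V_i-\xi)>0$ and (\ref{SDE}) holds for $0<t<T$. The solution is unique in law in this case too (\cite{IG}, Section 2.2). With no force points we get SLE$(\kappa)$, which is called standard if $w=0$.

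\begin{Proposition}[\cite{RS}, Theorems 4.1, 5.1 and 6.1] \label{trace}
For $\kappa\ne8$, the SLE$(\kappa)$ trace a.s.\ exists and is continuous. For all $t$, the set $\HH\sem K(t)$ is the unbounded component of $\HH\sem\gamma([0,t])$, and $\vphi_t^{-1}$ extends continuously to $\lin\HH$. If $\kappa\le4$, then $\gamma$ is simple and $\gamma(t)\in\HH$ for $t>0$.
\end{Proposition}

By Girsanov's theorem the same holds for SLE$(\kappa;\vec\rho)$ at times $t<T$. (For a degenerate start with $\kappa\le 4$, apply this after an arbitrarily small time.) We assume nothing about the trace as $t\to T$.

\begin{Proposition}[\cite{RS}, Lemma 6.6; \cite{Lawler}, Proposition 6.34] \label{density}
For standard SLE$(\kappa)$ with $\kappa\in(4,8)$ and for $x>0$, the time $T_x$ is a.s.\ finite, and $\gamma(T_x)$ has the density
$$q(x,y)=C_\kappa\,x^{1-4/\kappa}\,y^{-4/\kappa}\,(y-x)^{8/\kappa-2},\qquad y>x.$$
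\end{Proposition}

Let $\PP$ and $\QQ$ be two laws on traces, with natural filtration $(\F_t)$. Let $N$ be a positive continuous $\PP$-local martingale on a random interval $[0,\zeta)$. We say that \emph{weighting $\PP$ by $N$ gives $\QQ$} if
\begin{equation} \label{weight}
\QQ(E)=\EE[N(\sigma)/N(0);E]
\end{equation}
whenever $\sigma$ is a stopping time and $E\in\F_\sigma$ is contained in $\{\sigma<\zeta\}$. By Girsanov's theorem (\cite{RY}) and localization, this is the case if adding the drift $d\langle\xi,\log N\rangle$ turns the SDE for $\PP$ into the SDE for $\QQ$. No uniform integrability is needed for (\ref{weight}). We use two such martingales. Set
$$h(\rho)=\frac{\rho(\rho+4-\kappa)}{4\kappa},\qquad c=13-\frac32\Big(\kappa+\frac{16}\kappa\Big).$$

\begin{Proposition}[\cite{SW}, Theorem 6 and Remark 7] \label{Z}
Let $v_1,\dots,v_N,w$ be distinct real points. For SLE$(\kappa)$ started from $w$, put $V_i(t)=\vphi_t(v_i)$, $V_0=\xi$ and $\rho_0=2$. Until some $v_i$ is swallowed,
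$$Z(t)=\prod_{i=1}^N\vphi_t'(v_i)^{h(\rho_i)}\prod_{0\le i<l\le N}|V_i(t)-V_l(t)|^{\rho_i\rho_l/(2\kappa)}$$
is a local martingale. Weighting by $Z$ gives SLE$(\kappa;\vec\rho)$ started from $(w;\vec v)$.
\end{Proposition}

\begin{Proposition}[\cite{LSW}, Section 5 and Proposition 5.3] \label{Y}
Let $H$ be a hull with $\xi(0)\notin\lin H$. Until $\lin{K(t)}$ meets $\lin H$, put $\phi_t=\vphi_{\vphi_t(H)}$. The hulls $\vphi_H(K(t))$ form a Loewner chain driven by $\phi_t(\xi(t))$ and run at speed $\phi_t'(\xi(t))^2$. For SLE$(\kappa)$,
$$Y(t)=\phi_t'(\xi(t))^{h(2)}\exp\Big(-\frac c6\int_0^tS\phi_r(\xi(r))\,dr\Big)$$
is a local martingale, where $S$ is the Schwarzian derivative. Weighting by $Y$ makes $\vphi_H(\gamma)$ a time-changed SLE$(\kappa)$ trace.
\end{Proposition}

The last sentence follows from the formulas $dY/Y=h(2)(\phi_t''/\phi_t')\,d\xi$ and $d(\phi_t(\xi))=\phi_t'\,d\xi-\kappa h(2)\phi_t''\,dt$ of \cite{LSW}, in which the derivatives are taken at $\xi(t)$.

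\section{Integration of SLE Measures} \label{Integration}
From now on $\kappa\in(4,8)$, so that $\kappa'\in(2,4)$. By reflection we may assume that $x>0$.

\begin{Lemma} \label{condition}
For $\lambda$-a.e.\ $y$, the conditional law of $(\gamma(t),t<T_x)$ given $\gamma(T_x)=y$ is the law $\PP^y$ of an SLE$(\kappa;\kappa-4,-4)$ trace started from $(0;x,y)$.
\end{Lemma}
{\bf Proof.} Let $Z_y$ be the process of Proposition \ref{Z} for these force points. Note that $h(\kappa-4)=0$ and $h(-4)=1$. By the Markov property, on $\{t<T_x\}$ the conditional density of $\gamma(T_x)$ given $\F_t$ is
$$\vphi_t'(y)\,q\big(\vphi_t(x)-\xi(t),\vphi_t(y)-\xi(t)\big)=q(x,y)\,Z_y(t)/Z_y(0).$$
So for $E\in\F_t$ contained in $\{t<T_x\}$ and for a Borel set $U$, (\ref{weight}) gives
$$\PP(E\cap\{\gamma(T_x)\in U\})=\int_U\PP^y(E)\,d\lambda(y).$$
These events $E$ form a $\pi$-system that generates the $\sigma$-algebra of $(\gamma(t),t<T_x)$. $\Box$

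\vskip 3mm
It remains to study a fixed $y>x$, which we may choose outside a $\lambda$-null set. To treat the two traces alike, we put $\kappa_1=\kappa$ and $\kappa_2=\kappa'$, and split $y$ into three marked points. The five marked points are listed below from left to right, with their labels and two rows of weights.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\mbox{label }a&1&3&4&2&5\\ \hline
\mbox{position }p_a&0&x&y^-&y&y^+\\
\rho_{1,a}&2&\kappa-4&2-\kappa/2&-\kappa/2&\kappa-6\\
\rho_{2,a}&-\kappa'/2&\kappa'-4&2-\kappa'/2&2&3\kappa'/2-4
\end{array}
$$
Given five positions $p_a$ in this order, a \emph{trace of type $j$} is an SLE$(\kappa_j;\vec\rho)$ trace started from $p_j$, with force $\rho_{j,a}$ at $p_a$ for each $a\ne j$. Let $\gamma_j(t)$, $0\le t<T_j$, be the trace of type $j$ for the positions in the table. Denote its law, hulls and driving function by $\PP_j$, $K_j$ and $\xi_j$. For $\gamma_1$ the three forces at $y$ act as one force, their sum $-4$. So $\PP_1=\PP^y$, while $\gamma_2$ is the trace that defines $\bar\nu_y$.

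The rows are related by $\rho_{2,a}=-\frac4\kappa\rho_{1,a}$. Hence the numbers
\begin{equation} \label{exponents}
e_{ab}=\frac{\rho_{j,a}\rho_{j,b}}{2\kappa_j},\qquad h_a=\frac{\rho_{j,a}(\rho_{j,a}+4-\kappa_j)}{4\kappa_j},\qquad c=13-\frac32\Big(\kappa_j+\frac{16}{\kappa_j}\Big)
\end{equation}
do not depend on $j$. Also $h_3=0$.

\section{Geometric Properties} \label{Geometric}
The lemma below concerns a general solution of (\ref{SDE}) that has a trace $\gamma$. We number the force points to the right of $w$ as $v_1<\dots<v_n$, where $v_1=w^+$ is allowed. Those to the left get negative indices, and their forces are arbitrary.

\begin{Lemma} \label{gap}
Suppose $1\le m\le n$ and $\rho_1+\dots+\rho_i\ge\kappa/2-2$ for $1\le i\le m$. Let $J=[v_{m+1},\infty)$ if $m<n$, and $J=\emptyset$ if $m=n$. Then a.s., on the event that $\gamma([0,T))$ is bounded and its closure misses $J$, we have $\liminf_{t\to T}(V_1(t)-\xi(t))>0$.
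\end{Lemma}
{\bf Proof.} Fix $r>0$ and work on $\{r<T\}$, for $r\le t<T$. Let $X=V_1-\xi$. For $i\ne1$ we have $d\log|V_i-V_1|=-2\,dt/(X(V_i-\xi))$. So It\^o's formula gives
$$d\log X=-\frac{\sqrt\kappa}X\,dB+\frac1X\Big(\sum_{i=1}^m\frac{\rho_i}{V_i-\xi}-\frac{\kappa/2-2}X\Big)dt-\sum_{i\notin[1,m]}\frac{\rho_i}2\,d\log|V_i-V_1|.$$
The middle term is nonnegative, by summation by parts, since $1/(V_i-\xi)$ is positive and decreasing in $i\in[1,m]$.

On the event in question, $\xi$ and all $V_i$ are bounded by (H1). Moreover, $|V_i-V_1|$ is bounded away from $0$ for $i\notin[1,m]$. For $i<0$ this is because it increases. For $i>m$ it is at least $\vphi_t(v_{m+1})-\vphi_t(v_{m+1}-\eps)$ for some small $\eps>0$. This is bounded below by (H2), applied to a hull that contains every $K(t)$ and stays away from $[v_{m+1}-\eps,\infty)$.

Thus the last term has a bounded integral, and $\log X$ is bounded above. It follows that the local martingale $-\int_r^t\sqrt\kappa\,dB/X$ is bounded above. As a time-changed Brownian motion, it is then a.s.\ bounded below as well. Hence so is $\log X$. $\Box$

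\begin{Corollary} \label{cross}
Consider a trace of type $j$ started from five distinct points, or, if $j=2$, with $p_4=p_2^-$ and $p_5=p_2^+$. Let $J_1=[p_2,\infty)$ and $J_2=(-\infty,p_1]$. Then a.s.\ either the trace is unbounded or its closure meets $J_j$.
\end{Corollary}
{\bf Proof.} For $j=1$, all force points are on the right, and the first two partial sums are $\kappa-4$ and $\kappa/2-2$. For $j=2$, the first two partial sums on the left are $2-\kappa'/2$ and $\kappa'/2-2$, and the only force on the right is $3\kappa'/2-4$. All these numbers are at least $\kappa_j/2-2$. Suppose the trace is bounded and its closure misses $J_j$. By Lemma \ref{gap} and its mirror image, a.s.\ all force points stay away from the driving function as $t\to T$. So $T=\infty$, which contradicts (H1). $\Box$

\begin{Corollary} \label{right}
Let $\vphi_r$ be the Loewner maps of $\gamma_2$. Almost surely, if $\gamma_2$ is bounded, then for each rational $r\in(0,T_2)$ the closure of $\vphi_r(\gamma_2((r,T_2)))$ misses $(\xi_2(r),\infty)$.
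\end{Corollary}
{\bf Proof.} Condition on $\F_r$, and add a force point with force $0$ at a rational $v$ between $\xi_2(r)$ and $\vphi_r(y^+)$. This does not change the process, since its trace does not return to $\R$. The partial sums on the right are now $0$ and $3\kappa'/2-4$. By Lemma \ref{gap}, the Loewner flow started from $v$ at time $r$ stays at a positive distance from $\xi_2$ on the bounded interval $[r,T_2)$. The same is then true for each $v'\ge v$, and by Gronwall's inequality for a complex neighborhood of $v'$. The trace never enters this neighborhood. Now let $v\downarrow\xi_2(r)$. $\Box$

\section{Commutation} \label{Commutation}
Let $\gamma_1$ and $\gamma_2$ be independent, and put
$$\D=\{(s,t):0\le s<T_1,\ 0\le t<T_2,\ \gamma_1([0,s])\cap\gamma_2([0,t])=\emptyset\}.$$
For $(s,t)\in\D$ the set $K_1(s)\cup K_2(t)$ is a hull. Let $\vphi_{s,t}$ be its map, and set
$$\phi^1_{s,t}=\vphi_{s,t}\circ\vphi_{s,0}^{-1},\qquad \phi^2_{s,t}=\vphi_{s,t}\circ\vphi_{0,t}^{-1}.$$
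Let $p_a(s,t)$ be the image under $\vphi_{s,t}$ of the marked point $a$. Here the points $1$ and $2$ are the tips $\gamma_1(s)$ and $\gamma_2(t)$, and the points $4$ and $5$ are the two sides of the base of $\gamma_2$. In particular $p_1(s,0)=\xi_1(s)$ and $p_2(0,t)=\xi_2(t)$. Define
$$A_1(s,t)=(\phi^1_{s,t})'(p_1(s,0)),\qquad A_a(s,t)=(\phi^2_{s,t})'(p_a(0,t)),\quad a\in\{2,4,5\}.$$
For $a<b$ let $D_{ab}=|p_a-p_b|$, except that for $a,b\in\{2,4,5\}$ we let
$$D_{ab}(s,t)=\frac{p_a(s,t)-p_b(s,t)}{p_a(0,t)-p_b(0,t)},\qquad D_{ab}(s,0)=\vphi_{s,0}'(y).$$
This is a difference quotient of $\phi^2_{s,t}$, so it is continuous at $t=0$. With the exponents (\ref{exponents}), put
$$F=\prod_{a\ne3}A_a^{h_a}\prod_{a<b}D_{ab}^{e_{ab}},\qquad I(s,t)=\int_0^s\!\!\int_0^t\frac{A_1^2A_2^2}{(p_1-p_2)^4}(s',t')\,dt'\,ds',$$
$$M(s,t)=\frac{F(s,t)F(0,0)}{F(s,0)F(0,t)}\,e^{2cI(s,t)}.$$
Then $M$ is positive and continuous on $\D$, and $M(s,0)=M(0,t)=1$.

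Now let $\{j,k\}=\{1,2\}$. Freeze $\gamma_k$ at a time $u\in(0,T_k)$, and let $\vphi=\vphi_{K_k(u)}$. Regard $M$ as a process in the time of $\gamma_j$, up to the time $\zeta$ at which $(s,t)$ leaves $\D$. Let $\QQ_j$ be the law under which $\vphi(\gamma_j)$ is a time-changed trace of type $j$, started from the images under $\vphi$ of the five marked points.

Under $\QQ_j$, the time $\zeta$ is the whole lifetime of $\gamma_j$. Indeed, for $j=2$ the image trace stays in $\HH$. For $j=1$ it stops on swallowing $\vphi(x)$, and so does not reach the image of $\gamma_2$ before that.

\begin{Lemma} \label{commute}
Weighting $\PP_j$ by $M$ gives $\QQ_j$.
\end{Lemma}
{\bf Proof.} We go from $\PP_j$ to $\QQ_j$ in three steps. Weighting by $1/Z$, where $Z$ is the process of Proposition \ref{Z} for $\gamma_j$, removes the force points. Weighting next by the process $Y$ of Proposition \ref{Y}, with $H=K_k(u)$, makes $\vphi(\gamma_j)$ a time-changed SLE$(\kappa_j)$ trace. Weighting finally by $\til Z$, the process of Proposition \ref{Z} for $\vphi(\gamma_j)$, restores the force points. So we must check that $Y\til Z/Z\propto M$, where $\propto$ means equality up to a factor that is constant in the time of $\gamma_j$.

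By Proposition \ref{Y}, $\pa_t\phi^1_{s,t}=2A_2^2/(\phi^1_{s,t}-p_2)$. The chain rule for the Schwarzian derivative then gives
$$\pa_t\,S\phi^1_{s,t}(\xi_1(s))=-\frac{12A_1^2A_2^2}{(p_1-p_2)^4}.$$
In the same way, $\pa_s\,S\phi^2_{s,t}(\xi_2(t))$ has this same value. Hence $Y\propto A_j^{h_j}e^{2cI}$ for both $j$.

Let $j=1$ and $t=u$. The Loewner maps of $\vphi(\gamma_1)$ are $\phi^2_{s,t}$, so $Y\til Z\propto F(s,t)e^{2cI(s,t)}$. Since $h(\rho+\rho')=h(\rho)+h(\rho')+\rho\rho'/(2\kappa)$, the exponents of $\vphi_{s,0}'(y)$ in $F(s,0)$ add up to $h(-4)$. Thus $Z=F(s,0)$, and $Y\til Z/Z\propto M$.

Let $j=2$ and $s=u$. Because of the degenerate force points, we begin the three steps at a time $\delta>0$. From that time on, the Loewner maps of $\gamma_2$ and $\vphi(\gamma_2)$ are $\psi_t=\vphi_{0,t}\circ\vphi_{0,\delta}^{-1}$ and $\til\psi_t=\vphi_{s,t}\circ\vphi_{s,\delta}^{-1}$. They satisfy $\til\psi_t\circ\phi^1_{s,\delta}=\phi^1_{s,t}$ and $\til\psi_t\circ\phi^2_{s,\delta}=\phi^2_{s,t}\circ\psi_t$. Therefore
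$$\frac{\til\psi_t'(p_a(s,\delta))}{\psi_t'(p_a(0,\delta))}\propto\frac{A_a(s,t)}{A_a(0,t)},\qquad a=1,4,5.$$
The distances in $\til Z/Z$ contribute the factors $(D_{ab}(s,t)/D_{ab}(0,t))^{e_{ab}}$, and $A_2(0,t)=1$. So $Y\til Z/Z\propto F(s,t)e^{2cI(s,t)}/F(0,t)\propto M$.

It remains to let $\delta\to0$. Stop $M(s,\cdot)$ before $\zeta$ and before it exceeds a given constant. The stopped process is bounded, is continuous at $0$, and is a martingale on each $[\delta,\infty)$. Hence it is a martingale on $[0,\infty)$. After weighting, the time-changed $\vphi(\gamma_2)$ solves (\ref{SDE}) at all positive times, with the degenerate initial condition. This characterizes $\QQ_2$. $\Box$

\section{Duality} \label{Duality}
Let $S_j$ be the closure of $\gamma_j([0,T_j))$. A \emph{test set} is a closed connected set $A\subset\lin\HH\sem\{0,y\}$ such that $\lin\HH\sem A$ is bounded.

\begin{Lemma} \label{hitting}
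For every test set $A$, we have $\PP_1(S_1\cap A\ne\emptyset)=\PP_2(S_2\cap A\ne\emptyset)$.
\end{Lemma}
{\bf Proof.} Let $A^\eps=\{z\in\lin\HH:\dist(z,A)\le\eps\}$, with $\eps$ so small that $0,y\notin A^{2\eps}$. Let $\{j,k\}=\{1,2\}$. Let $\sigma_k$ be the first time that $\gamma_k$ hits $A^\eps$, and $\sigma_j$ the first time that $\gamma_j$ hits $A^{2\eps}$. Suppose $\sigma_k<T_k$, and freeze $\gamma_k$ at $\sigma_k$. We claim that
\begin{equation} \label{one}
\QQ_j(\sigma_j<\zeta)=1.
\end{equation}

Let $w=\gamma_k(\sigma_k)$ and $\vphi=\vphi_{K_k(\sigma_k)}$, and let $p_a$ denote the images under $\vphi$ of the marked points. The set $\{z\in\HH:\dist(z,A)<\eps\}$ is open, connected and unbounded, and it misses $\gamma_k([0,\sigma_k])$. So it lies outside $K_k(\sigma_k)$. It contains a simple path $\ell$ that runs from its boundary point $w$ to $\infty$. As $w$ is first visited at time $\sigma_k$ and is joined to $\infty$ by $\ell$, it is not in $\lin{K_k(r)}$ for $r<\sigma_k$. By (H3), $\vphi(\ell)$ is a path in $\HH$ from $p_k$ to $\infty$. Since $p_k$ is the end point of the half-line $J_j$ of Corollary \ref{cross}, this path separates $p_j$ from $J_j\sem\{p_k\}$.

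Suppose that $\gamma_j$ never hits $A^{2\eps}$. Then $\vphi(\gamma_j)$ is bounded and avoids $\vphi(\ell)$. It also stays away from $p_k$, because $\vphi^{-1}(z)\to w$ as $z\to p_k$, while $\gamma_j$ stays at distance at least $\eps$ from $w$. So the closure of $\vphi(\gamma_j)$ misses $J_j$. By Corollary \ref{cross} this has $\QQ_j$-probability $0$, which proves (\ref{one}).

Now we use Lemma \ref{commute} once for each trace, together with Tonelli's theorem:
\begin{align*}
\PP_k(\sigma_k<T_k)&=\EE_k\big[\QQ_j(\sigma_j<\zeta);\ \sigma_k<T_k\big]\\
&=(\EE_1\otimes\EE_2)\big[M(\sigma_1,\sigma_2);\ (\sigma_1,\sigma_2)\in\D\big]\\
&=\EE_j\big[\QQ_k(\sigma_k<\zeta);\ \sigma_j<T_j\big]\ \le\ \PP_j(\sigma_j<T_j).
\end{align*}
In the last line it is $\gamma_j$ that is frozen, at $\sigma_j$. It follows that
$$\PP_k(S_k\cap A\ne\emptyset)\le\PP_j(S_j\cap A^{2\eps}\ne\emptyset).$$
As $\eps\downarrow0$, the event on the right decreases to $\{S_j\cap A\ne\emptyset\}$, since $S_j$ is closed and $\lin\HH\sem A$ is bounded. Exchanging $j$ and $k$ gives the reverse inequality. $\Box$

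\vskip 3mm
\no{\bf Proof of Theorem \ref{main}.} By Lemma \ref{condition} we may take $S_1=\gamma([0,T_x])$, conditioned on $\gamma(T_x)=y$. This set is bounded. Lemma \ref{hitting} with $A=\{z\in\lin\HH:|z|\ge n\}$ and $n\to\infty$ shows that $S_2$ is a.s.\ bounded too. Let $\Omega_j$ be the unbounded component of $\HH\sem S_j$, so that $\Omega_1=\HH\sem K(T_x)$.

Consider the countably many test sets that are unions of a set $\{z\in\lin\HH:|z|\ge n\}$ with finitely many closed rational squares in $\HH$. This family is closed under finite unions, so the events $\{S_j\cap A=\emptyset\}$ form a $\pi$-system. A compact subset of $\HH$ lies in $\Omega_j$ if and only if it is contained in one of these test sets that misses $S_j$. Hence Lemma \ref{hitting} implies that
\begin{equation} \label{same}
\Omega_1\mbox{ and }\Omega_2\mbox{ have the same law.}
\end{equation}

Next we show that $\gamma_2$ converges. Let $f=\vphi_{\HH\sem\Omega_2}^{-1}$. By (\ref{same}) and Proposition \ref{trace}, $f$ a.s.\ extends continuously to $\lin\HH$. Let $\vphi_r$ be the Loewner maps of $\gamma_2$, and let $r\in(0,T_2)$ be rational. The domain $\vphi_r(\Omega_2)$ is the unbounded component of the complement in $\HH$ of the closure of $\vphi_r(\gamma_2((r,T_2)))$. By Corollary \ref{right}, its conformal map $f^{-1}\circ\vphi_r^{-1}$ onto $\HH$ extends by reflection to an increasing real function on $(\xi_2(r),\infty)$. As $t$ increases in $(0,r)$, the image under $\vphi_r$ of the right side of $\gamma_2(t)$ decreases within that half-line. Since $r$ is arbitrary, for every $t\in(0,T_2)$ the map $f^{-1}$ has a real limit $\theta(t)$ at the right side of $\gamma_2(t)$. The function $\theta$ is decreasing, and $f(\theta(t))=\gamma_2(t)$. It is also bounded, because $\gamma_2$ is bounded and $f(\infty)=\infty$. So the limit
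$$z=\lim_{t\to T_2}\gamma_2(t)=f\Big(\lim_{t\to T_2}\theta(t)\Big)$$
exists.

By Corollary \ref{cross}, $S_2$ meets $(-\infty,0]$. Since $\gamma_2(t)\in\HH$ for $0<t<T_2$, we get $z\in(-\infty,0]$. Thus $\gamma_2$ is a crosscut from $y$ to $z$, and $\pa\Omega_2\cap\HH$ is its image in $\HH$. By (\ref{same}), the conditional law of $\pa K(T_x)\cap\HH=\pa\Omega_1\cap\HH$ given $\gamma(T_x)=y$ is $\bar\nu_y$. Integrating in $y$ gives $\bar\mu=\int\bar\nu_y\,d\lambda(y)$.

In particular, $\pa K(T_x)\cap\HH$ is a.s.\ a crosscut from $\gamma(T_x)>x$ to the leftmost point of $\lin{K(T_x)}\cap\R$. This point is negative. Indeed, by scaling, the time at which $-\delta$ is swallowed has the law of $\delta^2T_{-1}$, so it a.s.\ decreases to $0$ as $\delta\downarrow0$, while $T_x>0$. $\Box$

\begin{thebibliography}{99}
\bibitem{BJ} Guillaume Baverez and Antoine Jego. The CFT of SLE loop measures and the Kontsevich--Suhov conjecture. arXiv:2407.09080.
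\bibitem{Cai} Gefei Cai. The Brownian loop-catcher. arXiv:2607.18070.
\bibitem{CG} Gefei Cai and Yifan Gao. Uniqueness of generalized conformal restriction measures and Malliavin-Kontsevich-Suhov measures for $c\in(0,1]$. arXiv:2502.05890.
\bibitem{commutation} Julien Dub\'edat. Commutation relations for Schramm-Loewner evolutions. {\it Comm.\ Pure Appl.\ Math.}, 60(12):1792-1847, 2007.
\bibitem{Dubedat} Julien Dub\'edat. Duality of Schramm-Loewner evolutions. {\it Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.}, 42(5):697-724, 2009.
\bibitem{Lawler} Gregory F.\ Lawler. {\it Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.
\bibitem{LSW} Gregory F.\ Lawler, Oded Schramm and Wendelin Werner. Conformal restriction: the chordal case. {\it J.\ Amer.\ Math.\ Soc.}, 16(4):917-955, 2003.
\bibitem{LY} Gregory F.\ Lawler and Stephen Yearwood. A new proof of reversibility of SLE$_\kappa$ for $\kappa\le4$. arXiv:2111.06960.
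\bibitem{IG} Jason Miller and Scott Sheffield. Imaginary geometry I: interacting SLEs. {\it Probab.\ Theory Related Fields}, 164:553-705, 2016.
\bibitem{RY} Daniel Revuz and Marc Yor. {\it Continuous Martingales and Brownian Motion}. Springer-Verlag, 1991.
\bibitem{RS} Steffen Rohde and Oded Schramm. Basic properties of SLE. {\it Ann.\ Math.}, 161(2):883-924, 2005.
\bibitem{S-SLE} Oded Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. {\it Israel J.\ Math.}, 118:221-288, 2000.
\bibitem{SW} Oded Schramm and David B.\ Wilson. SLE coordinate changes. {\it New York J.\ Math.}, 11:659-669, 2005.
\bibitem{Xie} Zhuoyan Xie. Uniqueness of generalized conformal restriction measures. arXiv:2611.13809.
\bibitem{reversibility} Dapeng Zhan. Reversibility of chordal SLE. {\it Ann.\ Probab.}, 36(4):1472-1494, 2008.
\bibitem{duality} Dapeng Zhan. Duality of chordal SLE. {\it Invent.\ Math.}, 174(2):309-353, 2008.
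\bibitem{duality2} Dapeng Zhan. Duality of chordal SLE, II. {\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}, 46(3):740-759, 2010. arXiv:0803.2223.
\end{thebibliography}
\end{document}
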